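\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[body={17cm,22cm}]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{exa}[equation]{Example}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbf A_k}
\newcommand{\oo}{\mathfrak o}
\newcommand{\X}{\mathcal X}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Counting integral points along lines]
{Counting integral points on ternary quadratic equations along their lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
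\maketitle

\section*{\it Abstract}

Let $f$ be a non-degenerate ternary quadratic form over a number field $k$,
and suppose that $-a\det(f)$ is a non-zero square. We give an elementary proof
of the asymptotic formula of Xu and Zhang for the integral points on $f=a$,
for every integral model and every norm. The proof applies Dirichlet's
hyperbola method to the two families of lines on the surface. Its arithmetic
inputs are Minkowski's convex body theorem and the class number formula.
It also restores a factor $[k:\Q]$ missing from the constant in the original
preprint.

\section{Introduction}

For a non-degenerate indefinite integral quadratic form $f$ in $m$ variables,
an integer $a\neq0$ and a norm $\norm{\cdot}$ on $\R^m$, one would like to know
how fast
$$ N(f,a,T)=\#\{x\in\Z^m:\ f(x)=a,\ \norm{x}\leq T\} $$
grows with $T$. For $m\geq4$ the answer is $c\,T^{m-2}$, by work of Duke,
Rudnick and Sarnak \cite{DRS} and of Eskin and McMullen \cite{EM}, and Borovoi
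and Rudnick \cite{BR} expressed $c$ through local densities. When $m=3$ and
$-a\det(f)$ is a square, the product of these densities diverges and the growth
is $c\,T\log T$. This was observed in examples in \cite{DRS} and proved in
general by Oh and Shah \cite{OS}. Xu and Zhang \cite{XZ} determined $c$ and
treated all number fields. Over $\Q$ their result reads as follows.

\begin{thm}\label{intro}
Suppose that $m=3$ and $-a\det(f)\in(\Q^\times)^2$. As $T\to\infty$,
$$ N(f,a,T)\sim\Big(\prod_p(1-p^{-1})\alpha_p(f,a)\Big)\cdot
   \log T\int_{B_T}|\omega| . $$
Here $\alpha_p(f,a)=\lim_{j\to\infty}p^{-2j}\#\{x\in(\Z/p^j\Z)^3:f(x)=a\}$,
the set $B_T$ consists of the real solutions of norm at most $T$, and
$\omega\wedge df=dx_1\wedge dx_2\wedge dx_3$.
\end{thm}

In this paper we give a short proof of the general statement
\cite[Theorem 3.6]{XZ}; see Theorem \ref{main}. For $k\neq\Q$ the constant
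printed there has to be multiplied by $[k:\Q]$, for a reason explained in
Remark \ref{degree}. An explicit case is worked out in Example \ref{example}.

The proof in \cite{XZ} counts each orbit of an arithmetic group by means of
Zhang's equidistribution theorem for translates of divergent torus orbits
\cite{Zha}. It then adds up the orbits using strong approximation and the
Tamagawa number of $\mathrm{SL}_2$. Other approaches, which also produce
secondary terms, are those of Kelmer and Kontorovich \cite{KK} by spectral
theory and of Huang \cite{Hu} by the circle method, both over $\Q$, and that of
Zhang \cite{Zha2} by effective mixing and Eisenstein series, over number fields
and for a different height.

We use none of these tools. The idea is easiest to see for
$x_2^2-4x_1x_3=1$ over $\Z$. A solution is a binary quadratic form which
factors into two linear forms, and the smaller factor $z$ has height
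$H(z)\ll\sqrt T$. The solutions with a given factor $z$ form, up to sign, an
arithmetic progression on a line, with about $T/H(z)^2$ terms of norm at most
$T$. Summing over $z$ gives $T\log T$. Over a number field both steps become
comparisons of a lattice sum with an adelic integral
(Proposition \ref{line} and Lemma \ref{sum}). The local densities then come
out of Fubini's theorem.

The ingredients have a long history. The hyperbola method is the standard tool
for divisor sums of reducible quadratic polynomials (see \cite{La}). De la
Bret\`eche, Browning and Salberger \cite{BBS} count rational points on a ruled
cubic one line at a time. The product of two heights in \eqref{hyperbola} is
the arithmetic counterpart of the quantity which produces the logarithm in
\cite[\S2.1]{XZ} and \cite{Zha2}. Lemma \ref{sum} is a weak form of the theorems
of Schanuel \cite{Sch} and Peyre \cite{Pe} for $\PP^1$, and we prove it directly
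by the unfolding of Tate's thesis \cite{Tate}.

\medskip

We now fix notation. Let $k$ be a number field of degree $n$ with $r$ real and
$s$ complex primes, ring of integers $\oo_k$ and ring of adeles $\A$. Let
$\infty_k$ be the set of archimedean primes and $k_\infty=k\otimes_\Q\R$. For
$v\in\infty_k$ put $n_v=[k_v:\R]$ and $\lambda_v=1$. For a finite prime, written
$v<\infty_k$, let $\oo_v$ be the ring of integers of $k_v$, let $q_v$ be the
order of its residue field, and put $\lambda_v=1-q_v^{-1}$.

As in \cite{XZ}, the Haar measure on $k_v$ is that of \cite{Tate}. It is
Lebesgue measure on $\R$ and twice Lebesgue measure on $\mathbb C$, and
$\vol(\oo_v)^{-2}$ is the norm of the local different. The absolute value
$|b|_v$ is the factor by which $b$ scales this measure. For an idele $b$ put
$|b|=\prod_v|b|_v$. For a vector $z$ put $|z|_v=\max_i|z_i|_v$. The height of
$z\in\PP^1(k)$ is $H(z)=\prod_v|z|_v\geq1$.

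We shall use three classical facts.

\begin{itemize}
\item[(A)] \cite[Theorem 4.1.3]{Tate} Let $D_\infty\subset k_\infty$ be the
half-open parallelepiped spanned by a basis of $\oo_k$. Then
$D=D_\infty\times\prod_{v<\infty_k}\oo_v$ has measure $1$, and its translates by
$k$ partition $\A$. By the product formula, the same holds for $\beta D$ with
$\beta\in k^\times$.

\item[(B)] For every idele $b$ there is $\beta\in k^\times$ with
$|\beta b|_v\leq1$ for $v<\infty_k$ and $|\beta b|_v\ll_k|b|^{n_v/n}$ for
$v\in\infty_k$. This is Minkowski's convex body theorem, applied to the
fractional ideal defined by the conditions at the finite primes.

\item[(C)] \cite[Theorem 4.3.2]{Tate} For the measure
$d^\times b=\prod_v\lambda_v^{-1}|b_v|_v^{-1}db_v$ and $0<y_1\leq y_2$, the part
of $\A^\times/k^\times$ where $y_1\leq|b|\leq y_2$ has measure
$\rho_k\log(y_2/y_1)$, where
$$ \rho_k=\frac{2^r(2\pi)^sR_kh_k}{w_k\sqrt{|d_k|}} . $$
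Here $R_k$, $h_k$, $w_k$ and $d_k$ are the regulator, the class number, the
number of roots of unity and the discriminant of $k$.
\end{itemize}

From now on $f$ is a ternary quadratic form over $k$, $a\in k$ satisfies
$-a\det(f)\in(k^\times)^2$, and $X$ is the surface $f=a$. As in \cite{XZ} we
assume $X(k)\neq\emptyset$. (Otherwise some $X(k_v)$ is empty by the
Hasse--Minkowski theorem, and both sides of the formula vanish.) The invariant
gauge forms on $X$ are the $k^\times$-multiples of the form $\omega$ defined by
$\omega\wedge df=dx_1\wedge dx_2\wedge dx_3$. Fix one, and let $\nu_v$ be the
measure it induces on $X(k_v)$. By the product formula, the choice has no effect
on Theorem \ref{main}. A subscript $\infty$ on a measure denotes the product
over $v\in\infty_k$. Fix any norm $\norm{\cdot}$ on the real vector space
$k_\infty^3$ and put
$$ B_T=\{x\in X(k_\infty):\ \norm{x}\leq T\}. $$

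Let $\X$ be a separated $\oo_k$-scheme of finite type with generic fibre $X$.
Put $U_v=\X(\oo_v)$ and $U=\prod_{v<\infty_k}U_v$. We need only the standard
properties of such a model (see \cite{Co}): each $U_v$ is a compact open subset
of $X(k_v)$, almost all $U_v$ equal $X(k_v)\cap\oo_v^3$, and
$\X(\oo_k)=X(k)\cap U$. Implied constants may depend on $k$, $f$, $a$, $\X$ and
$\norm{\cdot}$.

\section{Counting on a single line}

In this section we cover $X$ by lines and count the integral points on each of
them, with an error term uniform in the line.

\subsection{A model space}

The form $a^{-1}f$ represents $1$ and has determinant $-1$ modulo squares. It is
therefore the orthogonal sum of $\langle1\rangle$ and a hyperbolic plane. Since
the model and the norm are arbitrary, we may change coordinates linearly and
assume that
$$ X:\quad x_2^2-4x_1x_3=1 . $$
Fix a finite set $S$ of primes, containing $\infty_k$, outside which
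$U_v=X(k_v)\cap\oo_v^3$ and $\vol(\oo_v)=1$. The finitely many remaining $U_v$
are compact and open, so there is an integer $e\geq1$ with
\begin{equation}\label{level}
 X(k_v)\cap(U_v+e\,\oo_v^3)=U_v\qquad\text{for all }v<\infty_k .
\end{equation}

Let $F$ be a field containing $k$. We regard elements of $F^2$ as linear forms
and elements of $F^3$ as quadratic forms in two variables, and write
$$ zw=(z_1w_1,\ z_1w_2+z_2w_1,\ z_2w_2),\qquad z\wedge w=z_1w_2-z_2w_1 . $$
The discriminant of $zw$ is $(z\wedge w)^2$. A form of discriminant $1$ splits
over $F$. Hence every $x\in X(F)$ can be written as
\begin{equation}\label{factor}
 x=zw\quad\text{with}\quad z\wedge w=1,
\end{equation}
uniquely up to replacing $(z,w)$ by $(cz,c^{-1}w)$ with $c\in F^\times$. Thus
$X(F)$ is the disjoint union over $z\in\PP^1(F)$ of the lines
$$ L_z(F)=\{zw:\ z\wedge w=1\}=\{x_0+tz^2:\ t\in F\}, $$
where $x_0$ is any point of the line. We may take
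\begin{equation}\label{base}
 x_0=(0,\ 1,\ z_2/z_1)\ \text{ if }z_1\neq0,\qquad
 x_0=(-z_1/z_2,\ -1,\ 0)\ \text{ if }z_2\neq0 .
\end{equation}
For $F=k_v$, one of these choices has $|x_0|_v=1$. The factorization
\eqref{factor} of $-x$ is $w\cdot(-z)$, so the map $x\mapsto-x$ interchanges the
classes of $z$ and $w$ in $\PP^1(F)$.

We have $|zw|_v=|z|_v|w|_v$ at finite primes by Gauss's lemma, and
$|zw|_v\asymp|z|_v|w|_v$ at archimedean primes by homogeneity and compactness.
On $U_v$ the function $|x|_v$ is bounded and at least $1$, and it equals $1$ if
$v\notin S$. Therefore
\begin{equation}\label{hyperbola}
 H(z)H(w)\asymp\prod_{v\in\infty_k}|x|_v\qquad\text{for }x=zw\in\X(\oo_k).
\end{equation}

\subsection{Local volumes}

Let $m_{z,v}$ be the measure $|z|_v^2\,dt$ on $L_z(k_v)$, viewed as a measure on
$X(k_v)$. It does not depend on $x_0$ or on the vector representing
$z\in\PP^1(k_v)$. Some coordinate of $z^2$ has absolute value $|z|_v^2$, so
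\begin{equation}\label{ball}
 m_{z,v}\{x:\ |x|_v\leq R\}\ll R\qquad(v\in\infty_k,\ R>0).
\end{equation}
On $\PP^1(k_v)$, with the coordinate $z=(1,\xi)$, define the finite measure
$$ d\tau_v=\max(1,|\xi|_v)^{-2}\,d\xi . $$
For $v<\infty_k$ its mass is $(1+q_v^{-1})\vol(\oo_v)$.

The points $x_0+tz^2=(t,\ 1+2t\xi,\ \xi+t\xi^2)$ parametrize $X$ minus one line.
In these coordinates $\omega=-dx_1\wedge dx_2/(4x_1)=\frac12\,d\xi\wedge dt$. We
take $d\xi\wedge dt$ as our gauge form. Fubini's theorem then gives
\begin{equation}\label{fubini}
 \nu_v=\int_{\PP^1(k_v)}m_{z,v}\,d\tau_v(z),
\end{equation}
and likewise for $\nu_\infty$ over
$\PP^1(k_\infty)=\prod_{v\in\infty_k}\PP^1(k_v)$. Define
$$ \psi_v(z)=m_{z,v}(U_v)\quad(v<\infty_k),\qquad
 \psi_\infty(z)=\vol\{t\in k_\infty:\norm{tz^2}\leq1\}
 \prod_{v\in\infty_k}|z|_v^2 . $$
These are functions on $\PP^1(k_v)$ and $\PP^1(k_\infty)$ respectively. Write
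$R_+=\max(R,0)$.

\begin{lem}\label{local}
The functions $\psi_v$ and $\psi_\infty$ are continuous. If
$U_v=X(k_v)\cap\oo_v^3$, then $\psi_v=\vol(\oo_v)$; in particular $\psi_v=1$ for
$v\notin S$. There is a constant $c_0$ such that
\begin{equation}\label{arch}
 \psi_\infty(z)(R-c_0)_+^n\leq m_{z,\infty}(B_R)\leq\psi_\infty(z)(R+c_0)_+^n
\end{equation}
for all $z\in\PP^1(k_\infty)$ and $R\in\R$.
\end{lem}

\begin{proof}
Let $v<\infty_k$. In the chart $z_1=1$ or $z_2=1$, with the corresponding point
\eqref{base}, the point $x_0+tz^2$ depends continuously on $(z,t)$ and has $t$
as one of its coordinates. Since $U_v$ is compact and open, the set
$\{t:x_0+tz^2\in U_v\}$ is locally constant in $z$. So $\psi_v$ is continuous.
If $U_v=X(k_v)\cap\oo_v^3$ and we arrange $|z|_v=|x_0|_v=1$, this set is
$\oo_v$.

The function $t\mapsto\norm{tz^2}$ is a norm on $k_\infty\cong\R^n$ which varies
continuously with $z$, so the volume of its unit ball is positive and
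continuous. Choose $x_0$ with $|x_0|_v=1$ at each $v\in\infty_k$. Then
$\norm{x_0}\leq c_0$ for a constant $c_0$, and \eqref{arch} follows from the
triangle inequality.
\end{proof}

Integrating over $z$ by \eqref{fubini}, we obtain
\begin{equation}\label{densities}
 \nu_v(U_v)=\int\psi_v\,d\tau_v,\qquad
 \nu_\infty(B_T)\sim T^n\int\psi_\infty\,d\tau_\infty .
\end{equation}
Put $\psi=\psi_\infty\prod_{v<\infty_k}\psi_v$. This is a continuous, hence
bounded, function on $\prod_{v\in S}\PP^1(k_v)$.

\subsection{Integral points}

For $z\in\PP^1(k)$, let $N_z(T)$ count the points $x=zw$ of
$L_z(k)\cap\X(\oo_k)$ with $\norm{x}\leq T$ and $H(z)\leq H(w)$. Points with
$H(z)=H(w)$ are counted with weight $\frac12$.

\begin{prop}\label{line}
Put $\delta_z=H(z)^{2/n}$. There is a constant $C\geq1$ such that $N_z(T)=0$ for
$\delta_z>CT$, and, uniformly for $\delta_z\leq CT$,
$$ N_z(T)=\frac{T^n}{H(z)^2}\Big(\psi(z)+O(\delta_z/T)\Big). $$
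\end{prop}

\begin{proof}
Write $\delta=\delta_z$. If $N_z(T)\neq0$, then \eqref{hyperbola} gives
$\delta^n\leq H(z)H(w)\ll T^n$. This proves the first claim, and we now assume
$1\leq\delta\leq CT$.

Represent $z$ by a vector in $k^2$ and choose an idele $b$ with
$|b|_v=|z|_v^2$ for all $v$, so that $|b|=\delta^n$. With $\beta$ as in (B), the
vector $y=e\beta z^2$ satisfies
$$ y\in e\,\oo_k^3\qquad\text{and}\qquad\norm{y}\ll\delta . $$
Give the adelic line $L_z(\A)$ the measure $m_z=\prod_vm_{z,v}$. By (A), it is
partitioned into the tiles $x+Dy$ with $x\in L_z(k)$, each of measure $H(z)^2$.
Every point of the tile of $x$ is congruent to $x$ modulo $e$ at the finite
primes, and lies within $c_1\delta$ of $x$ in $k_\infty^3$, for a constant
$c_1$.

Let $M$ be the number of all points of $L_z(k)$ in $B_T\times U$. By
\eqref{level}, their tiles cover $L_z(\A)\cap(B_{T-c_1\delta}\times U)$ and are
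contained in $B_{T+c_1\delta}\times U$. Thus
$$ m_z(B_{T-c_1\delta}\times U)\leq H(z)^2M\leq m_z(B_{T+c_1\delta}\times U). $$
By \eqref{arch}, both bounds are $\psi(z)T^n+O(\delta T^{n-1})$.

It remains to bound the number $M'$ of these points with $H(w)\leq H(z)$, since
$0\leq M-N_z(T)\leq M'$. By \eqref{hyperbola} such a point has
$\prod_{v\in\infty_k}|x|_v\ll\delta^n$, and hence $|x|_u\ll\delta^{n_u}$ for some
$u\in\infty_k$. Every point $x'$ of its tile has finite part in $U$ and
satisfies
$$ |x'|_u\ll\delta^{n_u},\qquad
   |x'|_v\ll T^{n_v}\quad(v\in\infty_k,\ v\neq u). $$
By \eqref{ball} and the boundedness of $\prod_{v<\infty_k}\psi_v$, these
conditions define a set of measure $\ll\delta^{n_u}T^{n-n_u}\ll\delta T^{n-1}$.
Summing over $u$ gives $H(z)^2M'\ll\delta T^{n-1}$.
\end{proof}

\section{Main result}

We now add up the lines. For $v\notin S$ the measure $\lambda_v\tau_v$ has mass
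$1-q_v^{-2}$. Hence $\tau=\prod_v\lambda_v\tau_v$ is a finite measure on
$\prod_v\PP^1(k_v)$.

\begin{lem}\label{sum}
Let $\phi\geq0$ be a continuous function on $\prod_{v\in S}\PP^1(k_v)$. As
$Q\to\infty$,
$$ \Sigma_\phi(Q):=\sum_{\substack{z\in\PP^1(k)\\ H(z)\leq Q}}
 \frac{\phi(z)}{H(z)^2}=\Big(\rho_k\int\phi\,d\tau+o(1)\Big)\log Q . $$
\end{lem}

\begin{proof}
For $v\notin S$ let $g_v$ be the characteristic function of $[0,1]$. For
$v\in S$ let $g_v\geq0$ be a continuous function on $\R$, supported in
$[\frac12,2]$, with $g_v(1)=1$. For $y$ in $\A$ or $\A^2$ put
$g(y)=\prod_vg_v(|y|_v)$, and let $K=2^{\#S}$. The function
$\Phi(y)=\phi(y)g(y)$, taken to be $0$ where $g(y)=0$, is continuous and
compactly supported on $\A^2$. We evaluate in two ways the integral
$$ J(Q)=\int_{\substack{b\in\A^\times/k^\times\\ |b|\geq1/Q}}
 \Theta(b)\,d^\times b,
 \qquad\text{where}\quad\Theta(b)=|b|^2\sum_{z\in k^2}\Phi(bz). $$

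First, $\Theta(b)$ is a Riemann sum for $\int\Phi$. Indeed, for any
$\beta\in k^\times$ the translates of $\beta b(D\times D)$ by $bk^2$ partition
$\A^2$ into tiles of measure $|b|^2$. Take $\beta$ to be the element from (B)
times a positive integer $j$. Then $\beta bD$ has finite part in
$\prod_{v<\infty_k}j\oo_v$ and archimedean part of size $O(j|b|^{1/n})$. So the
tile can be placed in any given neighbourhood of $0$ once $|b|$ is small enough,
and in a fixed compact set whenever $|b|\leq K$. Since $\Phi$ is uniformly
continuous with compact support, $\Theta(b)\to\int\Phi$ as $|b|\to0$, and
$\Theta$ is bounded for $|b|\leq K$. Moreover $\Theta(b)=0$ for $|b|>K$, because
$\Phi(bz)\neq0$ forces $z\neq0$ and $|b|H(z)\leq K$. Now (C) gives
\begin{equation}\label{first}
 J(Q)=\Big(\rho_k\int_{\A^2}\Phi+o(1)\Big)\log Q .
\end{equation}

Second, group the non-zero vectors $z$ into $k^\times$-orbits and unfold the
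integral to $\A^\times$. In the term of $z$, rescale $b$ by an idele with
absolute values $|z|_v$. This gives
\begin{equation}\label{second}
 J(Q)=\sum_{z\in\PP^1(k)}\frac{\phi(z)}{H(z)^2}\,W\Big(\frac{H(z)}Q\Big),
 \qquad
 W(\eta)=\int_{\substack{b\in\A^\times\\ |b|\geq\eta}}|b|^2g(b)\,d^\times b .
\end{equation}
The function $W$ is non-increasing, vanishes for $\eta>K$, and tends to $W(0)$
as $\eta\to0$. We have $W(0)=\prod_vW_v$ with
$W_v=\int_{k_v^\times}|b|_v^2\,g_v(|b|_v)\,d^\times b$. For $v\notin S$ this is
$(1-q_v^{-2})^{-1}$, so $0<W(0)<\infty$.

The substitution $y=b\cdot(1,\xi)$ on $k_v^2$ has
$dy=\lambda_v|b|_v^2\,d^\times b\,d\xi$. Hence the image of the measure
$g_v(|y|_v)\,dy$ on $\PP^1(k_v)$ is $W_v\lambda_v\tau_v$, and
\begin{equation}\label{third}
 \int_{\A^2}\Phi=W(0)\int\phi\,d\tau .
\end{equation}
For every $\ep>0$, \eqref{second} gives
$$ W(\ep)\,\Sigma_\phi(\ep Q)\leq J(Q)\leq W(0)\,\Sigma_\phi(KQ). $$
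Divide by $\log Q$ and insert \eqref{first} and \eqref{third}. The lemma follows
on letting $Q\to\infty$ and then $\ep\to0$.
\end{proof}

Let $N(\X,T)$ be the number of $x\in\X(\oo_k)$ with $\norm{x}\leq T$.

\begin{thm}\label{main}
As $T\to\infty$,
$$ N(\X,T)\sim[k:\Q]\cdot\frac{2^r(2\pi)^sR_kh_k}{w_k\sqrt{|d_k|}}\cdot
 \Big(\prod_{v<\infty_k}(1-q_v^{-1})\,\nu_v(\X(\oo_v))\Big)\cdot
 \nu_\infty(B_T)\log T . $$
If some $\X(\oo_v)$ is empty, both sides are zero.
\end{thm}

\begin{proof}
Assume that no $U_v$ is empty. By \eqref{densities},
\begin{equation}\label{constant}
 T^n\int\psi\,d\tau\sim
 \Big(\prod_{v<\infty_k}(1-q_v^{-1})\,\nu_v(U_v)\Big)\nu_\infty(B_T).
\end{equation}
The product converges to a positive number, since its factors outside $S$ are
$1-q_v^{-2}$.

Put $Q=(CT)^{n/2}$. Proposition \ref{line} gives
$$ T^{-n}\sum_{z\in\PP^1(k)}N_z(T)=\Sigma_\psi(Q)+
 O\Big(\sum_{H(z)\leq Q}\frac{\delta_z/T}{H(z)^2}\Big). $$
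Let $0<\ep<1$. Separating the terms with $\delta_z\leq\ep T$, we see that the
last sum is at most
$$ \ep\,\Sigma_1(Q)+C\Big(\Sigma_1(Q)-\Sigma_1\big((\ep T)^{n/2}\big)\Big). $$
By Lemma \ref{sum} with $\phi=1$, this is $O(\ep\log T)+o(\log T)$. As $\ep$ is
arbitrary, the error term is $o(\log T)$. Since $\log Q\sim\frac n2\log T$,
Lemma \ref{sum} with $\phi=\psi$ now gives
\begin{equation}\label{half}
 \sum_{z\in\PP^1(k)}N_z(T)\sim\frac n2\,\rho_k\,T^n\log T\int\psi\,d\tau .
\end{equation}
By \eqref{constant}, this is half of the asserted main term.

The left side of \eqref{half} counts the points $x=zw$ with $H(z)<H(w)$,
together with half of those with $H(z)=H(w)$. The map $x\mapsto-x$ interchanges
$H(z)$ and $H(w)$ and preserves $B_T$. So the rest of $N(\X,T)$ is the same sum
for the model obtained from $\X$ by this automorphism of $X$, whose sets of
local points are $-U_v$. The automorphism only changes the sign of $\omega$, so
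$\nu_v(-U_v)=\nu_v(U_v)$. Hence the rest contributes the other half.
\end{proof}

For $k=\Q$ we have $n=\rho_k=1$. For the model $f=a$ over $\Z$ and the gauge
form $\omega$, the volume $\nu_p(\X(\Z_p))$ equals $\alpha_p(f,a)$ by
\cite[Lemma 1.8.1]{BR}. This proves Theorem \ref{intro}.

\begin{rem}\label{degree}
The factor $n=[k:\Q]$ does not appear in Theorem 3.6 of the March 2021 preprint
of \cite{XZ}; we have not compared the journal version. The discrepancy comes
from one normalization. In \cite[\S2]{XZ} the measure on the norm one subgroup
of $k_\infty^\times$ is chosen complementary to $dt/t$ on the diagonal copy of
$\R_{>0}$, where the norm is $t^n$. The covolume $2^r(2\pi)^sR_k/w_k$ of the
units, used in \cite[(3.9), (3.11)]{XZ}, belongs instead to the measure
complementary to $d(t^n)/t^n=n\,dt/t$. The covolume needed there is thus $n$
times larger. For $k=\Q(\sqrt{-1})$, say, the measure $2\,d\theta\,dt/t$ leaves
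$2\,d\theta$ on the circle, and the four units have covolume $\pi$ rather than
$\pi/2$. After this correction the argument of \cite{XZ} gives the constant of
Theorem \ref{main}.
\end{rem}

\section{An example}

The formulas \eqref{densities} are also convenient for computing the constant.
We illustrate this with the binary quadratic forms of discriminant $1$ over an
arbitrary number field.

\begin{exa}\label{example}
The number of $x\in\oo_k^3$ such that $x_2^2-4x_1x_3=1$ and
$$ |\sigma x_1|\leq T,\quad|\sigma x_2|\leq2T,\quad|\sigma x_3|\leq T
 \qquad\text{for all }\sigma:k\hookrightarrow\mathbb C $$
is asymptotic to
$$ \frac{8^{r+s}\pi^{2s}\,n\,\rho_k}{|d_k|\,\zeta_k(2)}\;T^n\log T , $$
where $\zeta_k$ is the Dedekind zeta function. This is $48\pi^{-2}\,T\log T$ for
$k=\Q$, and $\pi^3\zeta_k(2)^{-1}T^2\log T$ for $k=\Q(\sqrt{-1})$.
\end{exa}

\begin{proof}
Here $U_v=X(k_v)\cap\oo_v^3$ for every $v<\infty_k$. Lemma \ref{local} and
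\eqref{densities} give $\nu_v(U_v)=(1+q_v^{-1})\vol(\oo_v)^2$. The product over
the finite primes in Theorem \ref{main} is therefore
$|d_k|^{-1}\zeta_k(2)^{-1}$.

For the norm in question, $\norm{tz^2}\leq1$ means that $|t|_v|z|_v^2\leq1$ for
all $v\in\infty_k$. Hence $\psi_\infty=2^r(2\pi)^s$. The mass of $\tau_v$ is $4$
at a real prime and $4\pi$ at a complex prime, so
$\nu_\infty(B_T)\sim8^{r+s}\pi^{2s}T^n$ by \eqref{densities}. Now apply Theorem
\ref{main}.
\end{proof}

\end{document}
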